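\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Traveling waves in the KPP-Fisher equation with advanced argument:\\ the exact threshold between uniqueness and co-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the traveling waves of $u_t(t,x)=u_{xx}(t,x)+u(t,x)(1-u(t+\tau,x))$. Has\'ik, Kopfov\'a, N\'ab\v{e}lkov\'a and Trofimchuk proved that monotone, oscillating and asymptotically periodic waves co-exist when $\tau$ is slightly larger than $3\pi/2$ and the speed $c$ is large. We remove both restrictions and find the exact range of co-existence. For every admissible speed $c\ge2$ there are explicit numbers $\tau_1(c)<\tau_2(c)<\dots$, with $\tau_1(c)<3\pi/2$, such that the semi-wavefront is unique if and only if $\tau\le\tau_1(c)$. For $\tau_k(c)<\tau\le\tau_{k+1}(c)$ there is a $(2k+1)$-dimensional family of wavefronts, and at least $k$ different periodic wave trains are limits of semi-wavefronts. The uniqueness statement is a positive feedback analogue of Wright's conjecture. Its proof needs no computer assistance.
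\end{abstract}

\section{Introduction and main results}

A traveling wave $u(t,x)=\phi(x+ct)$ of the nonlocal KPP-Fisher equation
\begin{equation}\label{nl}
u_t=u_{xx}+u(1-K*u),\qquad u\ge0,
\end{equation}
with a probability measure $K$, has a profile solving $\phi''-c\phi'+\phi(1-K*\phi)=0$. A non-negative profile is called a \emph{semi-wavefront} if $\phi(-\infty)=0$ and $0<\liminf_{+\infty}\phi\le\limsup_{+\infty}\phi<\infty$. It is a \emph{wavefront} if $\phi(+\infty)=1$, and a \emph{proper} semi-wavefront otherwise. Semi-wavefronts exist exactly when $c\ge2$ \cite{BNPR,HKNT}, and Fang and Zhao \cite{FZ} settled the existence and uniqueness problem for the monotone ones. How many semi-wavefronts share a given speed depends on the side of the origin which carries $K$.

\subsection{Left interaction: uniqueness for all parameters}

The kernel $K(s)=\delta(s-c\tau)$ gives the profile equation of the delayed KPP-Fisher equation. In this case Solar and Trofimchuk \cite{ST} proved that the semi-wavefront is unique up to translation for all $c\ge2$ and $\tau>0$; see also \cite{HKNT2}. The question whether it converges to $1$ is closely related to Wright's conjecture \cite{DN,HT}, which was proved with computer assistance in \cite{BCKN,BJ}.

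\subsection{Right interaction: the exact range of co-existence}

The kernel $K(s)=\delta(s+h)$, $h>0$, leads to
\begin{equation}\label{pr}
\phi''(t)-c\phi'(t)+\phi(t)(1-\phi(t+h))=0 .
\end{equation}
With $h=c\tau$, this is also the profile equation for
\begin{equation}\label{adv}
u_t(t,x)=u_{xx}(t,x)+u(t,x)(1-u(t+\tau,x)).
\end{equation}
Multiple waves were predicted from a piecewise linear model by Nadin {\it et al.} \cite{NRRP}. Their existence is the main result of Has\'ik {\it et al.} \cite[Theorem 3]{HKNT}: if $\tau>3\pi/2$ is close to $3\pi/2$ and $c$ exceeds some unspecified $c_*(\tau)$, then (\ref{adv}) has a three-dimensional family of wavefronts, as well as asymptotically periodic proper semi-wavefronts. The family of wavefronts is obtained there for $3\pi/2<\tau<7\pi/2$, again for large $c$. The proofs perturb the limit $c=\infty$, and the periodic part uses the hyperbolicity of a small Hopf cycle. We know of no later extension of these results.

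Our theorem covers all $c\ge2$ and $\tau>0$. Let $\omega_0=\omega_0(c)$ be the positive root of $\omega^4+c^2\omega^2=1$. Define $\gamma\in(0,\pi/2)$ and the thresholds $\tau_k$ by
\begin{equation}\label{tk}
\sin\gamma=\omega_0^2,\qquad \cos\gamma=c\omega_0,\qquad
\tau_k(c)=\frac{(2k-\frac12)\pi-\gamma}{\cos\gamma},\quad k=1,2,\dots
\end{equation}
As in \cite{HKNT}, a periodic function is \emph{sinusoidal} if it oscillates around $1$ and has exactly two critical points per minimal period.

\begin{theorem}\label{T1}
Let $c\ge2$ and $\tau>0$. Up to translation, equation (\ref{adv}) has exactly one monotone wavefront $\phi_*$ of speed $c$. Every other semi-wavefront of this speed oscillates around $1$ at $+\infty$. Moreover:
\begin{enumerate}
\item[1)] If $\tau\le\tau_1(c)$, every semi-wavefront of speed $c$ is a translate of $\phi_*$.
\item[2)] Let $\tau_k(c)<\tau\le\tau_{k+1}(c)$, $k\ge1$.
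\begin{enumerate}
\item[(a)] There are an open set $\Omega\subset\R^{2k+1}$ and a continuous injection $\Omega\to C_b(\R,\R)$ whose values are wavefronts of speed $c$ and include a translate of $\phi_*$.
\item[(b)] For each $j=1,\dots,k$, equation (\ref{pr}) has a positive sinusoidal periodic solution $P_j$ with minimal period in $\bigl(c\tau/j,\ c\tau/(j-\frac12)\bigr)$, and a proper semi-wavefront $\psi_j$ such that $\psi_j/P_j$ increases from $0$ to $1$ and $\psi_j-P_j\to0$ exponentially at $+\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The intervals in (b) are disjoint, so the $k$ limits are different. Since $\omega_0<1/c$, we have $\gamma<\tan\gamma=\omega_0/c<1/4$. Hence $\frac{3\pi}2(1-\cos\gamma)\le\frac{3\pi}4\gamma^2<\gamma$, that is, $\tau_1(c)<3\pi/2$. Also $\tau_1(2)=4.604\dots$ and $\tau_1(+\infty)=3\pi/2$. Finally, $c\tau_1(c)=(3\pi/2-\gamma)/\omega_0$ increases to $+\infty$ with $c$, because $\omega_0$ and $\gamma$ decrease to $0$. This gives the following.

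\begin{cor}\label{C1}
If $\tau\ge3\pi/2$, equation (\ref{adv}) has a monotone wavefront, oscillating wavefronts and asymptotically periodic proper semi-wavefronts at every speed $c\ge2$. For (\ref{nl}) with the fixed kernel $K(s)=\delta(s+h)$, these three types co-exist if and only if $h>2\tau_1(2)=9.208\dots$ and $2\le c<c^*$, where $c^*\tau_1(c^*)=h$.
\end{cor}

For this kernel, the corollary answers the question on speed intervals raised in the last remark of \cite{HKNT}.

\subsection{Periodic wave trains}

The main work lies in the next result, which has no restriction on amplitudes.

\begin{theorem}\label{T2}
Let $c\ge2$ and $h=c\tau>0$.
\begin{enumerate}
\item[1)] Each non-constant positive periodic solution of (\ref{pr}) is sinusoidal. Its minimal period $T$ satisfies $T\ge2\pi/\omega_0$ and $j-\frac12<h/T<j$ for some integer $j\ge1$.
\item[2)] There is no such solution if $\tau\le\tau_1(c)$. If $0.995\le\tau_1/\tau<1$, each of them satisfies $2\pi/(\omega_0T)\ge1-6(1-\tau_1/\tau)$.
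\item[3)] If $\tau>\tau_j(c)$, there is such a solution with $j-\frac12<h/T<j$.
\end{enumerate}
\end{theorem}

In particular, $T/(2\pi c)$ is close to $1$ when $c$ is large and $\tau$ is close to $3\pi/2$. Thus Theorems \ref{T1} and \ref{T2} contain \cite[Theorem 3]{HKNT}.

To exclude periodic solutions we write the shifted profile as a product of two positive functions whose mean values are known exactly. A sharp inequality between a positive function and its logarithm then gives two quadratic constraints on their Fourier coefficients, and these are incompatible for $\tau\le\tau_1$.

Section \ref{S2} contains preliminary facts and the construction of monotone connections. Theorem \ref{T2} is proved in Sections \ref{S3} and \ref{S4}. The two parts of Theorem \ref{T1} are proved in Sections \ref{S5} and \ref{S6}.

\section{Auxiliary results and monotone connections}\label{S2}

We fix $c\ge2$ and write $h_k=c\tau_k$, $h_0=0$. Let $\lambda\le\mu$ be the roots of $z^2-cz+1$. Then $\lambda\mu=1$ and $\omega_0<1/c<\lambda\le\mu<c$. The function $v(t)=\phi(-t)$ solves the delayed equation
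\begin{equation}\label{v}
v''(t)+cv'(t)=v(t)(v(t-h)-1).
\end{equation}
For $v>0$, the pair $X=(x,y)=(\ln v,v'/v)$ solves the positive feedback system
\begin{equation}\label{sys}
x'=y,\qquad y'=-cy-y^2+e^{x(t-h)}-1,
\end{equation}
whose only equilibrium is $0$. If $v$ is bounded at $-\infty$, variation of constants gives
\begin{equation}\label{int}
v'(t)=\int_{-\infty}^te^{-c(t-s)}v(s)(v(s-h)-1)\,ds .
\end{equation}
The difference $d=x_1-x_2$ of two solutions of (\ref{sys}) satisfies
\begin{equation}\label{lin}
d''(t)+a(t)d'(t)=b(t)d(t-h),\qquad b>0,
\end{equation}
with $a=c+y_1+y_2$ and $b(t)=\int_0^1e^{(sx_1+(1-s)x_2)(t-h)}ds$. The function $d=y$ also satisfies (\ref{lin}), with $a=c+2y$ and $b=e^{x(t-h)}$.

\begin{lem}[cf. {\cite[Lemma 3]{HKNT}}]\label{L1}
(i) A bounded non-negative solution $v\not\equiv0$ of (\ref{v}) on $\R$ is positive, and $v'/v>-\lambda$.

(ii) If $v>0$ on $[-h,0]$ and $v'(0)>-\lambda v(0)$, then $v$ continues to a positive solution for all $t\ge0$.

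(iii) Let $v$ be a positive solution on $\R$, bounded at $-\infty$. Any finite limit of $v$ at $\pm\infty$ is $0$ or $1$. If $v\le1$ (respectively, $v\ge1$) on a left half-line, then $v$ is non-increasing (non-decreasing) on $\R$.
\end{lem}

\begin{proof}
The function $V=v'+\lambda v$ satisfies $V'+\mu V=v(t)v(t-h)$.

(i) A zero of $v$ would be a double zero of a solution of a linear second order ODE, so $v>0$. By (\ref{int}), $V$ is bounded. Hence $V(t)=\int_{-\infty}^te^{-\mu(t-s)}v(s)v(s-h)ds>0$.

(ii) The equation is linear on each step of length $h$, so the solution is global. Up to the first zero of $v$ we have $V>0$, so $ve^{\lambda t}$ increases. Thus there is no such zero.

(iii) If $v\to l$, then (\ref{int}) gives $v'\to l(l-1)/c$, so $l\in\{0,1\}$. If $v\le1$ on $(-\infty,t_0]$, then (\ref{int}) gives $v'\le0$, and hence $v\le1$, on $(-\infty,t_0+h]$. Now iterate. The other case is the same.
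\end{proof}

The next construction follows the usual scheme for connecting orbits in monotone systems, cf. \cite{DH}. It does not require hyperbolicity.

\begin{lem}\label{L2}
Let $\bar v$ be a positive periodic solution of (\ref{v}), possibly $\bar v\equiv1$. Then (\ref{v}) has a positive solution $v=\bar v(1-w)$ on $\R$ with $w$ non-decreasing, $w(-\infty)=0$ and $w(+\infty)=1$. For every solution of this form, $w'>0$, and $w+w'=O(e^{\eta t})$ as $t\to-\infty$ for some $\eta>0$.
\end{lem}

\begin{proof}
The equation for $w$ is
\[
w''+(c+2\bar v'/\bar v)w'=\bar v(t-h)(1-w(t))w(t-h).
\]
Set $k(t,s)=e^{-c(t-s)}\bar v^2(s)\bar v(s-h)/\bar v^2(t)$. This kernel lies between two positive multiples of $e^{-c(t-s)}$. For $0<\epsilon<1/2$, let $w_\epsilon$ be the solution with $w_\epsilon=\epsilon$ on $[-h,0]$ and $w_\epsilon'(0)=0$. By Lemma \ref{L1}(i), (ii), it is global and $w_\epsilon<1$. From
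\[
w_\epsilon'(t)=\int_0^tk(t,s)(1-w_\epsilon(s))w_\epsilon(s-h)\,ds
\]
we get, step by step, $0\le w_\epsilon'\le Cw_\epsilon$ with $C$ independent of $\epsilon$. A limit $w_\epsilon(+\infty)<1$ would force $\liminf_{+\infty}w_\epsilon'>0$, which is impossible. So $w_\epsilon(t_\epsilon)=1/2$ for some $t_\epsilon$, and $t_\epsilon\to+\infty$ as $\epsilon\to0$.

Shift $w_\epsilon$ by a multiple of the period of $\bar v$ so that $t_\epsilon$ moves into a fixed compact interval. By the Arzel\`a--Ascoli theorem, a subsequence converges to a non-decreasing solution $w:\R\to[0,1]$ which takes the value $1/2$. By Lemma \ref{L1}(i), $w<1$.

Any such solution satisfies
\[
w'(t)=\int_{-\infty}^tk(t,s)(1-w(s))w(s-h)\,ds .
\]
Hence its limits are $0$ and $1$, and $w'\le Cw$. It follows that $w>0$, and then $w'>0$. The same formula gives $w'(t)\ge C_1w(t-h-1)$ for $t\le0$, with $C_1>0$. Integrating over $[t-l,t]$, where $l=2/C_1$, we find that $w(t)\ge2w(t-l-h-1)$ for $t\le0$. This yields the exponential decay.
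\end{proof}

The characteristic function of (\ref{sys}) at $0$ is $\chi(z)=z^2+cz-e^{-hz}$.

\begin{lem}\label{L3}
The zeros of $\chi$ with $\Re z\ge0$ are simple, and two of them with equal real parts are equal or conjugate. Exactly one of them, $z_0>0$, is real, and it has the largest real part. Imaginary zeros occur only for $h=h_k$, $k\ge1$. They are $\pm i\omega_0$, and they cross the axis from left to right as $h$ increases. For $h_k<h\le h_{k+1}$, $k\ge0$, there are exactly $2k+1$ zeros with $\Re z>0$.
\end{lem}

\begin{proof}
The function $\chi$ increases on $[0,\infty)$ from $-1$ to $+\infty$. At a zero, $|z||z+c|=e^{-h\Re z}$. For fixed $\Re z\ge0$ the left side increases strictly with $|\Im z|$, which proves the claims on real parts. It also shows that these zeros lie in $|z|\le1$. They are simple because $\chi'(z)=z(z+c)\bigl(z^{-1}+(z+c)^{-1}+h\bigr)\ne0$.

If $\chi(i\omega)=0$ and $\omega>0$, then $\omega=\omega_0$ and $e^{-i\omega_0h}=-\omega_0^2+ic\omega_0=ie^{i\gamma}$. This means that $h=h_k$. At such a point $\Re(dz/dh)^{-1}=\omega_0^{-2}+\omega_0^2>0$. The count follows, since for $h=0$ there is one zero with $\Re z\ge0$.
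\end{proof}

\begin{lem}\label{L4}
Let $X$ solve (\ref{sys}) on a left half-line and decay exponentially at $-\infty$. Then one of the following holds as $t\to-\infty$:

(i) $x(t)=\Re(Ce^{zt})+o(e^{t\Re z})$, where $C\ne0$ and $z$ is a non-real zero of $\chi$ with $\Re z>0$;

(ii) $X(t)=C(1,z_0)e^{z_0t}+O(e^{\nu t})$, where $C\in\R$ and $\nu>z_0$.

\noindent In case (ii), $X$ is determined by $C$. In particular, $C=0$ implies $X\equiv0$.
\end{lem}

\begin{proof}
We use the standard expansion theorem \cite{MP}. It says that if a solution of an autonomous linear delay system with forcing $O(e^{a_2t})$ is $O(e^{a_1t})$ at $-\infty$, $a_1<a_2$, then it is a finite sum of eigensolutions with $a_1\le\Re z<a_2$, plus a remainder which is $O(e^{(a_2-\epsilon)t})$ for every $\epsilon>0$. Our nonlinearity is of second order, so we can take $a_2=2a_1$. If the sum is zero, we replace $a_1$ by $3a_1/2$ and repeat. After finitely many steps either $a_1>z_0$ or a non-zero sum appears. Lemma \ref{L3} now gives (i) or (ii).

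Suppose two solutions satisfy (ii) with the same $C$. Their difference $d$ solves (\ref{lin}) with $a(-\infty)=c$ and $b(-\infty)=1$, and $M=\sup_{t\le t_0}e^{-\nu t}|d(t)|$ is finite. Integrating (\ref{lin}) twice from $-\infty$, we obtain
\[
M\le\frac{(1+\epsilon)e^{-\nu h}}{\nu(\nu+c-\epsilon)}\,M,
\]
where $\epsilon\to0$ as $t_0\to-\infty$. Since $\chi(\nu)>0$, we get $M=0$ for some $t_0$. Forward uniqueness completes the proof.
\end{proof}

We can now prove the opening assertions of Theorem \ref{T1} (for the first one, cf. \cite{FZ}). Lemma \ref{L2} with $\bar v\equiv1$ gives a monotone wavefront $\phi_*$. Denote the corresponding solution of (\ref{sys}) by $X_*$. By Lemmas \ref{L2} and \ref{L4}, every monotone wavefront satisfies (ii) with $C<0$, so it is a translate of $\phi_*$. By Lemma \ref{L1}(iii), a semi-wavefront which does not oscillate around $1$ at $+\infty$ is a monotone wavefront.

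\section{A priori estimates and the non-existence of periodic solutions}\label{S3}

Throughout this section, $X=(x,y)$ is a non-constant periodic solution of (\ref{sys}) with minimal period $T$. We set
\[
\omega=2\pi/T,\qquad\theta=\omega h,\qquad\theta_0=\omega_0h_1=3\pi/2-\gamma\in(4,3\pi/2).
\]
Periodic solutions of analytic equations with a constant delay are analytic \cite{Nu}, so $X$ is analytic.

\subsection{The shape of periodic solutions}

The sinusoidal form is known from the work of Mallet-Paret and Sell \cite{MPS}. In our setting it has a short proof.

\begin{lem}\label{L5}
The function $x$ changes sign, and $y$ has exactly two zeros in $[0,T)$, both simple.
\end{lem}

\begin{proof}
The first claim follows by integrating (\ref{v}) over a period.

Let $d\not\equiv0$ be an analytic $T$-periodic solution of (\ref{lin}) with zero mean, and let $N(\cdot)$ count distinct zeros per period. By Rolle's theorem, $N(d')\ge N(d)$, and the inequality is strict if $d$ has a multiple zero. Rolle's theorem for $d'\exp\int a$, together with (\ref{lin}), gives $N(d)\ge N(d')$. Hence all zeros of $d$ are simple.

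Apply this to $d=y$ and to $d=x(\cdot+s)-x$, $0<s<T$. It follows that $(x,y)$ is a regular simple closed curve. Its tangent $(y,y')$ is vertical exactly at the zeros of $y$, and there the polar angle of the tangent has derivative $-1$. So the tangent turns by $-\pi N(y)$ over a period. By the theorem of turning tangents, $N(y)=2$.
\end{proof}

The next proof is a reflection argument in the spirit of the method of moving planes.

\begin{lem}\label{L6}
There is an integer $j\ge1$ with $j-\frac12<h/T<j$. In particular, $\theta>\pi$.
\end{lem}

\begin{proof}
Suppose instead that $h\equiv h'\pmod T$ with $0\le h'\le T/2$. Set
\[
D(t,s)=x(t+s)-x(t-s),\qquad H(t,s)=D(t,s)/\sin\omega s .
\]
Since $D=0$ for $s\in\frac T2\Z$, the function $H$ extends smoothly to $\R^2$. It is even in $s$ about $0$ and about $T/2$, and
\begin{equation}\label{sym}
H(t,0)=2y(t)/\omega,\qquad H(t+T/2,\,T/2-s)=-H(t,s).
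\end{equation}
All zeros of $H(\cdot,s)$ are simple. For $s\in\frac T2\Z$ this is Lemma \ref{L5}. For other $s$, the equality $x(t+s)=x(t-s)$ places the points $t\pm s$ inside opposite arcs of monotonicity of $x$, so $D_t\ne0$. Therefore each $H(\cdot,s)$ has exactly two zeros per period.

Let $t_+(s)$ be a smooth branch of zeros with $H_t<0$. It is even about $0$ and $T/2$, so it attains its maximum $t_0$ over $\R$ at some $s_0\in[0,T/2]$. By (\ref{sym}), $t_-(s)=t_+(T/2-s)-T/2$ is a branch of zeros with $H_t>0$. The difference $t_+-t_-$ never belongs to $T\Z$, and it equals $T/2$ at $s=T/4$. Thus $0<t_+-t_-<T$, and $H(\cdot,s)\ge0$ on $[t_-(s),t_+(s)]$. Since $t_-(s_0)\le t_0-T/2\le t_0-h'\le t_0$, we obtain
\begin{equation}\label{Hh}
H(t_0-h,s_0)\ge0 .
\end{equation}
Differentiating $H(t_+(s),s)=0$ twice at the maximum point $s_0$ gives
\begin{equation}\label{HH}
H=H_s=0,\quad H_t<0,\quad H_{ss}\le0\qquad\text{at }(t_0,s_0).
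\end{equation}

If $0<s_0<T/2$, then (\ref{HH}) says that $D_s=0$, $D_t<0$ and $D_{ss}\le0$ at $(t_0,s_0)$. However, (\ref{sys}) and (\ref{Hh}) yield
\[
D_{ss}=-(c+D_s)D_t+e^{x(t_0-h+s_0)}-e^{x(t_0-h-s_0)}>0 .
\]
If $s_0=0$, then (\ref{Hh}) and (\ref{HH}) read $y(t_0-h)\ge0$, $y(t_0)=0$, $y'(t_0)<0$, $y''(t_0)\le0$. However,
\[
y''(t_0)=-cy'(t_0)+e^{x(t_0-h)}y(t_0-h)>0 .
\]
If $s_0=T/2$, then by (\ref{sym}) the same contradiction arises for $-y$ at the point $t_0+T/2$.
\end{proof}

\subsection{A frequency inequality}

For a $T$-periodic function $f$, let $f_n=T^{-1}\int_0^Tf(t)e^{-in\omega t}dt$. The Cauchy--Schwarz step below is the one behind the sharp estimates for Toeplitz operators of G\'erard and Lenzmann \cite{GL} and Badreddine \cite{Ba}. We apply it to an outer function and insert weights.

\begin{lem}\label{L7}
Let $\rho>0$ be smooth and $T$-periodic. Then $\mathcal D(\rho):=\sum_{n\ge1}n(\ln\rho)_n\overline{\rho_n}$ is real. If $w_n\ge0$ and $\sum_{n=1}^Nw_n\le N$ for all $N$, then
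\[
\sum_{n\ge1}w_n|\rho_n|^2\le\rho_0\,\mathcal D(\rho).
\]
\end{lem}

\begin{proof}
Put $f=\exp\bigl(\frac12(\ln\rho)_0+\sum_{n\ge1}(\ln\rho)_ne^{in\omega t}\bigr)$. Then $|f|^2=\rho$, and $f_n=0$ for $n<0$. Taking mean values in
\[
f'\bar f=i\omega\rho\sum_{n\ge1}n(\ln\rho)_ne^{in\omega t},
\]
we get $\mathcal D(\rho)=\sum_{l\ge1}l|f_l|^2$. Next, $\rho_n=\sum_{l\ge0}f_{l+n}\overline{f_l}$, so $|\rho_n|^2\le\rho_0\sum_{l\ge n}|f_l|^2$. Multiply this by $w_n$, sum over $n\ge1$, and exchange the sums.
\end{proof}

We combine two instances of Lemma \ref{L7} by means of multipliers, as in the frequency method of control theory \cite{MR}. For a parameter $\kappa\in[-\tan\gamma,1]$, set
\[
R=\cos\gamma+\kappa(1-\sin\gamma),\qquad m=\cos\gamma-2\kappa\sin\gamma .
\]
Both numbers are positive, since $\tan\gamma<1/4$. Set also
\[
A=\frac1m\Bigl(\cos\gamma-\kappa\sin\gamma-\frac{1+\kappa^2}{2R}\Bigr),\qquad B=\frac{\kappa\cos\gamma+\sin\gamma}m,
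\]
\[
S(\delta)=1-A(1-\cos\delta)-B\sin\delta,\qquad\delta_n=\theta_0-n\theta .
\]

\begin{lem}\label{L8}
There is no bounded sequence $s_n\ge0$ such that
\[
s_1\ge S(\delta_1),\qquad s_n>S(\delta_n)\ \ (n\ge2),\qquad\sum_{n=1}^Ns_n\le N\frac\omega{\omega_0}\ \ (N\ge1).
\]
\end{lem}

\begin{proof}
Suppose that there is one. By Lemma \ref{L1}(i), the functions
\[
q=y+\lambda,\qquad p=e^{x(t-h)}/q
\]
are positive. System (\ref{sys}) reads $e^{x(t-h)}=q'+q(y+\mu)$, that is, $p=(\ln q)'+y+\mu$. Hence the mean values are $q_0=\lambda$ and $p_0=\mu$. Moreover, $(\ln p)'=y(t-h)-(\ln q)'$. With $E_n=e^{-in\theta}$, it follows that for $n\ge1$
\[
in\omega(\ln q)_n=p_n-q_n,\qquad in\omega(\ln p)_n=(1+E_n)q_n-p_n .
\]
Apply Lemma \ref{L7} to $q$ and to $p$ with $w_n=s_n\omega_0/\omega$. Since $\lambda\mu=1$, we obtain
\begin{align}
\sum_{n\ge1}\Bigl[p_n\overline{q_n}-(1+i\omega_0\mu s_n)|q_n|^2\Bigr]&=i\Delta_1,\label{I1}\\
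\sum_{n\ge1}\Bigl[(1+E_n)q_n\overline{p_n}-(1+i\omega_0\lambda s_n)|p_n|^2\Bigr]&=i\Delta_2,\label{I2}
\end{align}
with real $\Delta_1,\Delta_2\ge0$. Introduce
\[
g=\kappa-i,\qquad\beta_1=1+i\omega_0\mu,\qquad\beta_2=1+i\omega_0\lambda,\qquad W=e^{-i\theta_0}=-\sin\gamma+i\cos\gamma .
\]
Then $\beta_1\beta_2=1+W$, $\Re(g(1+W))=R$ and $E_n=We^{i\delta_n}$. Also $\Re(ig\beta_1)=1-\kappa\omega_0\mu>0$ and $\Re(ig\beta_2)=1-\kappa\omega_0\lambda>0$.

Multiply (\ref{I1}) by $|\beta_1|^2g\beta_2$ and (\ref{I2}) by $g\beta_1$, add, and take real parts. The result is
\begin{equation}\label{Q}
\sum_{n\ge1}\Bigl[L_1(s_n)|\beta_1q_n|^2+L_2(s_n)|p_n|^2-\Re\bigl(M_n\beta_1q_n\overline{p_n}\bigr)\Bigr]\le0,
\end{equation}
where
\begin{align*}
L_1(s)&=\Re\bigl(g\beta_2(1+i\omega_0\mu s)\bigr)=\kappa+\omega_0\lambda+\omega_0(\mu-\kappa\omega_0)s,\\
L_2(s)&=\Re\bigl(g\beta_1(1+i\omega_0\lambda s)\bigr)=\kappa+\omega_0\mu+\omega_0(\lambda-\kappa\omega_0)s,\\
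M_n&=\overline{g(1+W)}+g(1+E_n)=2R+gW(e^{i\delta_n}-1).
\end{align*}
Since $-\omega_0/c\le\kappa\le1$ and $\omega_0<1/c<\lambda$, the affine functions $L_1,L_2$ have positive slopes and are positive at $0$. Both equal $R$ at $s=1$, and their slopes add up to $m$. Therefore
\[
L_1(s)L_2(s)\ge R\bigl(R+m(s-1)\bigr).
\]
On the other hand, $gW=\cos\gamma-\kappa\sin\gamma+i(\kappa\cos\gamma+\sin\gamma)$, so
\[
|M_n|^2=4R^2+4R\,\Re\bigl(gW(e^{i\delta_n}-1)\bigr)+2(1+\kappa^2)(1-\cos\delta_n)=4R\bigl(R+m(S(\delta_n)-1)\bigr).
\]
Thus $|M_n|^2\le4L_1(s_n)L_2(s_n)$, with strict inequality for $n\ge2$. So each quadratic form in (\ref{Q}) is non-negative, and those with $n\ge2$ are positive definite.

Consequently, $q_n=0$ for $n\ge2$. Then $x=C_0+C_1\cos(\omega t+C_2)$ with $C_1\ne0$, and (\ref{sys}) makes $e^x$ a trigonometric polynomial. This is impossible.
\end{proof}

\begin{lem}\label{L9}
We have $\omega\le\omega_0$. If $\theta\le\theta_0$, then
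\begin{equation}\label{key}
\frac\omega{\omega_0}<\max\Bigl\{1-\frac3{10}(\theta_0-\theta),\ 0.995\,\frac\theta{\theta_0}\Bigr\}.
\end{equation}
\end{lem}

\begin{proof}
First take $\kappa=-\tan\gamma$. Then $B=0$, $R=(1-\sin\gamma)/\cos\gamma$ and
\[
mA\cos\gamma=1-\frac1{2(1-\sin\gamma)}>0 .
\]
Hence $S\le1$. If $\omega>\omega_0$, the constant sequence $s_n=\omega/\omega_0$ contradicts Lemma \ref{L8}.

Now put $r=\tan\gamma\in(0,1/4)$ and take $\kappa=(3-10r)/(10+6r)\in(0,3/10)$. Then
\[
B=\frac{\kappa+r}{1-2\kappa r}=\frac3{10}.
\]
It follows that $\kappa+r\le0.3$, $2\kappa r\le0.045$ and $(1+\kappa^2)(1+r^2)=(1-\kappa r)^2+(\kappa+r)^2\le1.09$. Using $R\ge\cos\gamma$ and $\cos\gamma-\kappa\sin\gamma\ge m$, we get
\[
A\ge1-\frac{(1+\kappa^2)(1+r^2)}{2(1-2\kappa r)}\ge1-\frac{1.09}{1.91}>\frac25 .
\]
Hence, with $\varphi=\arctan(3/4)$,
\[
S(\delta_n)\le\sigma_n:=\tfrac35+\tfrac25\cos\delta_n-\tfrac3{10}\sin\delta_n=\tfrac35+\tfrac12\cos(\delta_n+\varphi),
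\]
and $\sigma_n>0$.

Let $\theta\le\theta_0$. By Lemma \ref{L6}, $\pi<\theta<3\pi/2$ and $0\le\delta_1<\pi/2$. Since $\frac25\sin\delta+\frac3{10}\cos\delta\ge\frac3{10}$ on $[0,\pi/2]$, we have $\sigma_1\le1-\frac3{10}\delta_1$. Furthermore, for every $n$,
\[
\frac{\sigma_n+\sigma_{n+1}}2\le\frac35+\frac12\Bigl|\cos\frac\theta2\Bigr|\le\frac35+\frac{\theta-\pi}4\le\Bigl(\frac35+\frac\pi8\Bigr)\frac{2\theta}{3\pi}<0.993\,\frac\theta{\theta_0}.
\]
The third inequality is affine in $\theta$ and holds at $\theta=0$ and at $\theta=3\pi/2$.

Take $s_1=\sigma_1$ and $s_n=\sigma_n+0.001$ for $n\ge2$, and note that $\theta/\theta_0>2/3$. If (\ref{key}) fails, then $s_1\le\omega/\omega_0$ and $s_n+s_{n+1}\le2\omega/\omega_0$ for all $n$. Group the terms in consecutive pairs, leaving $s_1$ alone when $N$ is odd. This gives $\sum_{n=1}^Ns_n\le N\omega/\omega_0$, contrary to Lemma \ref{L8}.
\end{proof}

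\begin{proof}[Proof of parts 1) and 2) of Theorem \ref{T2}]
Part 1) is contained in Lemmas \ref{L5}, \ref{L6} and \ref{L9}. Put $\varrho=\tau_1/\tau$, so that $\omega/\omega_0=\varrho\theta/\theta_0$.

If $\varrho\ge1$, then $\omega\le\omega_0$ gives $\theta\le\theta_0$. Hence
\[
\omega/\omega_0\ge\theta/\theta_0=1-\delta_1/\theta_0\ge1-\delta_1/4,
\]
which contradicts (\ref{key}).

Let $0.995\le\varrho<1$. If $\theta\ge\theta_0$, then $\omega/\omega_0\ge\varrho$. Otherwise (\ref{key}) gives $\varrho-\delta_1/4\le\omega/\omega_0<1-3\delta_1/10$. So $\delta_1<20(1-\varrho)$ and $\omega/\omega_0>1-6(1-\varrho)$.
\end{proof}

\section{Existence of periodic solutions for $\tau>\tau_j(c)$}\label{S4}

Here we prove part 3) of Theorem \ref{T2}. With $Z(t)=X(ht)$, system (\ref{sys}) takes the form
\begin{equation}\label{Z}
Z'(t)=hF(Z(t),Z(t-1))
\end{equation}
with a smooth $F$. Let $\Sigma$ be the closure of the set of triples $(Z,\ln h,\ell)$ in which $Z$ is a non-constant solution of (\ref{Z}) with a (not necessarily minimal) period $\ell$. Periodic functions are compared after rescaling their periods to one. A triple $(0,\ln h,\ell)$ is a \emph{center} if $2\pi in/\ell$ is an eigenvalue of the linearization for some $n\ge1$. Its \emph{crossing number} is the net number of eigenvalues which cross the imaginary axis at $2\pi i/\ell$ as $h$ increases.

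We use Wu's global Hopf theorem \cite[Section 3]{Wu}. Suppose that $0$ is never an eigenvalue at an equilibrium and that the centers are isolated. Then each center with non-zero crossing number belongs to $\Sigma$, and its connected component in $\Sigma$ either is unbounded or contains finitely many centers whose crossing numbers add up to zero.

By Lemma \ref{L3}, the hypotheses hold and all non-zero crossing numbers have the same sign. So the component $\mathcal C$ of $(0,\ln h_j,2\pi/(\omega_0h_j))$ is unbounded.

At a non-constant point of $\Sigma$, let $N$ be the number of zeros of the second component of $Z$ in $[0,\ell)$. These zeros are simple, so $N$ is locally constant there. If non-constant solutions $Z_n$ tend to a point $(0,\ln h,\ell)$, then along subsequences $Z_n/|Z_n|_\infty$ converges in $C^1$ to a non-zero $\ell$-periodic solution of the linearized system. Hence $h=h_i$ and $h\ell=2\pi l/\omega_0$ for some positive integers $i,l$, and $N=2l$ at all nearby non-constant points. Thus $N$ extends to a locally constant function on $\Sigma$, and $N=2$ on $\mathcal C$.

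It follows that $T=h\ell$ is the minimal period of $X$ at each non-constant point of $\mathcal C$. At these points $h/T\notin\frac12\Z$ by Lemma \ref{L6}. At a center of $\mathcal C$ we have $h/T=i-\frac14-\frac\gamma{2\pi}\in(i-\frac12,i)$. By connectedness, $j-\frac12<h/T<j$ on $\mathcal C$, and $\mathcal C$ contains only one center. In particular, $\ell$ stays in a compact subset of $(0,\infty)$, and $h>T/2\ge\pi/\omega_0$.

Finally, $x$ has a zero and $x'>-\lambda\ge-1$, so periodicity gives $|x|\le T<2h$. At a maximum point of $y$ we have $y^2+cy<e^{2h}$. Hence $\mathcal C$ can be unbounded only if $h$ is unbounded on it. So $\mathcal C$ contains a non-constant solution for every $h>h_j$. \qed

\section{Proof of the first part of Theorem \ref{T1}}\label{S5}

We first describe the solutions which stay near the equilibrium. At $h=h_1$, Theorem \ref{T2} replaces a normal form computation.

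\begin{lem}\label{L10}
Let $0<h\le h_1$. There is $\epsilon>0$ such that every solution of (\ref{sys}) with $|X|\le\epsilon$ on $(-\infty,0]$ satisfies alternative (ii) of Lemma \ref{L4}.
\end{lem}

\begin{proof}
By Lemma \ref{L3}, alternative (i) cannot occur, so it suffices to prove exponential decay. For $h<h_1$ the equilibrium is hyperbolic, and the decay is part of the saddle point property \cite[Chapter VIII]{DGVW}.

For $h=h_1$, write (\ref{Z}) as $Z'=LZ_t+G_h(Z_t)$, where $L$ is the linearization at $h_1$ and $Z_t=Z(t+\cdot)|_{[-1,0]}$. Choose $\eta>0$ so that $\pm i\theta_0$ are the only eigenvalues of $L$ with $|\Re z|\le2\eta$. Let $h$ vary in a short interval $I=[h_1-\epsilon_1,h_1]$. After modifying $G_h$ outside a small ball, we may assume that its global Lipschitz constant is as small as we wish.

The center manifold theorem \cite[Chapter IX]{DGVW} gives the following for the modified equation. For each $\xi\in\C$ there is exactly one entire solution of growth $O(e^{\eta|t|})$ whose spectral coordinate associated with $i\theta_0$ equals $\xi$ at $t=0$. We call these solutions central. Along them $\|Z_t\|\le C|\xi(t)|$ and
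\[
\xi'=i\theta_0\xi+g_h(\xi).
\]
Here $g_h(0)=0$, and $g_h$ is continuous in $h$ and has a small Lipschitz constant, which we take less than $\min\{\eta,\theta_0/2\}$. So non-zero solutions wind around $0$, and
\begin{equation}\label{slow}
|\xi(t)|\ge|\xi(0)|e^{\eta t},\qquad t\le0 .
\end{equation}

Let $\Pi_h$ be the return map of the positive real semi-axis. It is an increasing homeomorphism. If $r_0$ is small, a fixed point in $(0,r_0]$ would give a non-constant periodic solution of (\ref{sys}), which Theorem \ref{T2} excludes. So $\Pi_h(r)-r$ has constant sign on $I\times(0,r_0]$.

Suppose that this sign is positive, and fix $h<h_1$ close to $h_1$. Then some non-zero central solution stays arbitrarily small on $(-\infty,0]$. By the hyperbolic case, it is $O(e^{hz_0t})$. Since $hz_0>\eta$, this contradicts (\ref{slow}). Hence $\Pi_{h_1}(r)<r$ on $(0,r_0]$. Therefore, for $h=h_1$, every non-zero central solution satisfies $\limsup_{t\to-\infty}|\xi(t)|\ge r_0$.

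Now let $h=h_1$, and let $Z$ be so small on $(-\infty,0]$ that it solves the modified equation and its coordinate satisfies $|\xi|\le r_0/2$. Let $Y$ be the product of $Z$ with a smooth cut-off equal to $1$ for $t\le-1$ and to $0$ for $t\ge0$. The function $Y+U$ solves the modified equation on $\R$ if
\[
U'-LU_t=G_{h_1}(Y_t+U_t)-G_{h_1}(Y_t)+f(t),
\]
where $f=LY_t+G_{h_1}(Y_t)-Y'$ has compact support. No eigenvalue lies on the line $\Re z=\eta$, so the left side has a bounded inverse in the norm $\sup_\R e^{-\eta t}|U(t)|$. The contraction principle gives a solution $U$ with finite norm. Then $Y+U$ is central and has $\limsup_{-\infty}|\xi|\le r_0/2$, so it is zero. Thus $Z=-U=O(e^{\eta t})$ at $-\infty$.
\end{proof}

Let $h\le h_1$. Consider a non-zero entire solution $Y$ of (\ref{sys}) with $|Y|\le\epsilon$ on a left half-line. By Lemma \ref{L10}, it satisfies (ii) with $C\ne0$. If $C<0$, it is a translate of $X_*$. If $C>0$, its first component increases to $+\infty$, by Lemma \ref{L1}(iii). In both cases
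\begin{equation}\label{unb}
Y\ \text{is unbounded on }\R .
\end{equation}

Let $X$ correspond to a semi-wavefront. By Lemma \ref{L1}(i) and (\ref{int}), $X$ is defined on $\R$ and bounded on $(-\infty,0]$. So its $\alpha$-limit set $\mathcal A$ is non-empty, compact and invariant.

System (\ref{sys}) is a monotone cyclic feedback system: the first equation has positive derivative in $y$, and the second has positive derivative in $x(t-h)$. By the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite[Theorem 2.1]{MPS}, the $\omega$-limit set of a bounded solution of such a system is a non-constant periodic orbit or contains an equilibrium. Apply this to a solution in $\mathcal A$. By Theorem \ref{T2}, $0\in\mathcal A$. So $X\to0$ uniformly on some intervals $[t_n-h,t_n]$ with $t_n\to-\infty$.

Suppose that $X(t)\not\to0$ as $t\to-\infty$. Choose $0<\epsilon'<\min\{\epsilon,\limsup_{-\infty}|X|\}$, and let $t_n'$ be the first time after $t_n$ at which $|X|=\epsilon'$. Then $t_n'\to-\infty$, and $t_n'-t_n\to+\infty$ by continuous dependence. A subsequence of $X(t_n'+\cdot)$ converges to a bounded entire solution $Y$ with $|Y(0)|=\epsilon'$ and $|Y|\le\epsilon'$ on $(-\infty,0]$. This contradicts (\ref{unb}).

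Hence $X(-\infty)=0$, and $X$ satisfies (ii) with $C\ne0$. Since $x(+\infty)=-\infty$, we have $C<0$. So $X$ is a translate of $X_*$. \qed

\section{Proof of the second part of Theorem \ref{T1}}\label{S6}

Let $h_k<h\le h_{k+1}$.

(a) Choose $\eta>0$ smaller than the real parts of the $2k+1$ zeros of $\chi$ in $\Re z>0$. We use the unstable manifold theorem \cite[Chapter VIII]{DGVW}, with the spectrum split at $\Re z=\eta$. It says that the solutions of (\ref{sys}) on $(-\infty,0]$ with sufficiently small norm $\sup_{t\le0}e^{-\eta t}|X(t)|$ are parametrized, homeomorphically in this norm, by an open subset of $\R^{2k+1}$. Denote them by $X^\zeta=(x^\zeta,y^\zeta)$, and put
\[
\Omega=\{\zeta:\ x^\zeta<0\ \text{on }[-h,0],\ \ -\lambda<y^\zeta(0)<0\}.
\]
This set is open. It contains the parameter of $X_*(\cdot-t_0)$ for all large $t_0$.

Let $\zeta\in\Omega$. By Lemma \ref{L1}(ii), $v^\zeta=\exp x^\zeta$ extends to a positive solution of (\ref{v}) on $\R$. The identity $(e^{ct}v')'=e^{ct}v(t)(v(t-h)-1)$ shows, step by step, that $v^\zeta$ decreases on $[0,\infty)$. By Lemma \ref{L1}(iii), $v^\zeta(+\infty)=0$. So $\phi^\zeta(t)=v^\zeta(-t)$ is a wavefront, and different $\zeta$ give different profiles.

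By continuous dependence, $\zeta\mapsto v^\zeta$ is continuous in the uniform norm on each half-line $(-\infty,t_1]$. For $t\ge t_1\ge0$ we have $0<v^\zeta(t)\le v^\zeta(t_1)$. Choosing $t_1$ large makes this bound as small as we wish near any given $\zeta$. Hence $\zeta\mapsto\phi^\zeta$ is continuous into $C_b(\R,\R)$.

(b) For $j\le k$ we have $\tau>\tau_j(c)$, so Theorem \ref{T2} provides $P_j$. Apply Lemma \ref{L2} to $\bar v(t)=P_j(-t)$. The function $\psi_j(t)=P_j(t)(1-w(-t))$ has all the stated properties. \qed

\begin{remark}
By Lemma \ref{L2}, \emph{every} positive periodic solution of (\ref{pr}) is the limit of a semi-wavefront. We do not know whether $P_1,\dots,P_k$ exhaust the non-constant ones up to translation. The stability of the waves and the case of distributed kernels are not addressed here.
\end{remark}

\end{document}
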